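# Minimum Degree 0.745n Guarantees Global Synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study identical Kuramoto oscillators on a dense network. We show that if every one of the $n$ oscillators has at least $0.745(n-1)$ neighbors, then almost every initial condition synchronizes. The best explicit sufficient constant known to us was $0.75$, and it had been conjectured to be optimal. We also describe all equilibria that survive the second-order test at this density: they are synchronized, or they consist of four clusters at exact right angles. The latter are not local minima and attract a set of measure zero. The proof covers weighted networks and uses no computer calculation.

## 1. Introduction

In the Kuramoto model, each agent holds a phase on the circle and moves toward the phases of its neighbors. Unlike averaging on the line, this process need not reach consensus on a connected network, because phases can wind around the circle and lock. A sufficiently large minimum degree prevents this. The *critical connectivity* $\mu_c$ is the infimum of those $\mu$ for which minimum degree $\mu(n-1)$ forces synchronization from almost every initial condition.

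Successive improvements brought the upper bound on $\mu_c$ down to $3/4$, where linear stability analysis meets an obstacle. Four equal cliques joined in a ring have connectivity tending to $3/4$, and they carry an unsynchronized equilibrium with positive semidefinite Hessian. Any argument below $3/4$ must allow this state while excluding all equilibria near it. This paper gives a quantitative argument of that kind and proves $\mu_c\le 0.745$.

**Rigidity.** At connectivity $0.745$, an unsynchronized equilibrium with positive semidefinite Hessian has exactly four phases, spaced at right angles.

**Global Synchronization.** Such degenerate states could in principle attract an open set without being stable. We show that their basins are null.

**What Remains Open.** We do not determine $\mu_c$. Table 1 shows the remaining gap.

*Table 1: Bounds on the critical connectivity.*

| Bound | Source |
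|---|---|
| $\mu_c\le0.9395$ | Taylor (2012) |
| $\mu_c\le0.7929$ | Ling, Xu and Bandeira (2019) |
| $\mu_c\le0.7889$ | Lu and Steinerberger (2020) |
| $\mu_c\le0.75$ | Kassabov, Strogatz and Townsend (2021) |
| No spurious local minima at $0.75-\eta$, for some $\eta>0$ | Lepsveridze and Zhang (2026) |
| $\mu_c\le0.745$ | This paper |
| $\mu_c\ge0.6875$ | Canale (2022) |

### Literature Review

Lower bounds come from constructions, beginning with Wiley, Strogatz and Girvan (2006). Townsend, Stillman and Strogatz (2020) found the degenerate examples at $3/4$. Bandeira, Kireeva, Maillard and Rödder (2025) conjectured that $3/4$ is the true threshold.

The closest work is Lepsveridze and Zhang (2026), who refuted that conjecture by excluding spurious local minima at connectivity $3/4-\eta$. We cite their preprint from memory, and to our knowledge it gives no value of $\eta$. Priority for passing $3/4$ is theirs. Our contribution is an explicit constant, together with the classification and the almost-everywhere statement at that constant.

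Our first estimate, Lemma A.1, is the order-parameter argument of Kassabov, Strogatz and Townsend (2021). It uses the sine and cosine test vectors of Ling, Xu and Bandeira (2019). Our next step majorizes a pair function by a trigonometric polynomial, in the tradition of Delsarte's linear programming bounds. The last step weights each vertex's degree constraint according to its distance from the nearest cluster.

## 2. Model: Networks and Phase Dynamics

A *network* is a symmetric $n\times n$ matrix $W$ with entries in $[0,1]$ and $W_{ii}=1$. Its *connectivity* is
$$\mu(W)=\min_i\frac1n\sum_jW_{ij}.$$
A simple graph with adjacency matrix $A$ corresponds to $W=A+I$. Minimum degree at least $0.745(n-1)$ then implies $\mu(W)\ge0.745$. Every network with $\mu(W)>1/2$ is connected.

**Kuramoto Dynamics.** The phases $\theta_i\in\mathbb R/2\pi\mathbb Z$ evolve by
$$\dot\theta_i=\sum_jW_{ij}\sin(\theta_j-\theta_i).$$
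This is the gradient descent flow of the energy
$$\mathcal E(\theta)=\sum_{i<j}W_{ij}\bigl(1-\cos(\theta_j-\theta_i)\bigr).$$

**Definition 1 (Weak stability).** An equilibrium is *weakly stable* if
$$\sum_{i,j}W_{ij}\cos(\theta_j-\theta_i)(f_j-f_i)^2\ge0\quad\text{for all }f\in\mathbb R^n.$$

**Definition 2 (Synchronized and square states).** A state is *synchronized* if all phases agree. It is *square* if, after a rotation, its set of phases is exactly $\{0,\pi/2,\pi,3\pi/2\}$.

**Definition 3 (Global synchronization).** A network is *globally synchronizing* if Lebesgue-almost every trajectory converges to a synchronized state.

**Order Parameters.** Put $\rho_k=n^{-1}\sum_je^{\mathrm ik\theta_j}$ and $r_k=|\rho_k|$. Define the *spread* and the *imbalance* of a state by
$$m=\frac{1-r_4}{2},\qquad D=\frac{3r_1+2r_2+r_3}{8}.$$
Both are invariant under rotation, and both vanish for four equal clusters at right angles.

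Throughout,
$$\varepsilon=0.005,\qquad \mu=\tfrac34-\varepsilon=0.745,\qquad \beta=1-\mu=0.255.$$

## 3. General Results

We first place every unsynchronized weakly stable equilibrium near a square state.

**Proposition 1 (Approximate structure).** *If $\mu(W)\ge0.745$, every unsynchronized weakly stable equilibrium satisfies*
$$\frac{m(1-m)}8+\frac{D^2}2\le\varepsilon.$$

The main result makes this structure exact and draws the dynamical conclusion.

**Theorem 1.** *Let $\mu(W)\ge0.745$.*

1. *Every weakly stable equilibrium is synchronized or square.*
2. *Every local minimum of $\mathcal E$ is synchronized, and $W$ is globally synchronizing.*

**Sketch of Proof.** We use three facts: the equilibrium equations, one consequence of weak stability, and the degree bound. Proposition 1 follows by combining them and completing a square.

For the first part of the theorem, let $\eta_i$ be the deviation of $\theta_i$ from the nearest of four suitably chosen directions, and let $V$ be the average of $\sin^2\eta_i$. We weight the equilibrium equation at $i$ by $\sin\eta_i\cos\eta_i$, which cancels the terms of first order in the deviations. We weight the degree bound at $i$ by a multiple of $\sin^2\eta_i$, so that the cost of missing edges is proportional to $V$. An additional weight deals with oversized clusters. The outcome is
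$$0\le-0.15V+4.7V^2.$$
Proposition 1 gives $V\le0.021$, and so $V=0$.

For the second part, the Hessian at a weakly stable square state has a three-dimensional kernel modulo rotation. On this kernel the cubic term of the energy is a product of three independent linear forms. Every direction of approach to such a point is unstable. Complete proofs are in the appendices. ∎

## 4. Applications

### 4.1 The Critical Connectivity

Theorem 1 and the construction of Canale (2022) give
$$0.6875\le\mu_c\le0.745.$$
The theorem holds for every $n$, so it also improves the earlier criterion on networks of moderate size.

**Example 1.** Every graph on $1000$ vertices with minimum degree at least $744$ is globally synchronizing. The $3/4$ criterion requires minimum degree $750$.

### 4.2 Square States

The exception in the first part of Theorem 1 cannot be removed.

**Example 2.** Take four equal groups indexed by $k\in\mathbb Z/4$. Join all pairs except those in opposite groups, so that $\mu(W)=3/4$. Give group $k$ the phase $k\pi/2$. The forces from the two neighboring groups cancel, and the cosine on every edge is $0$ or $1$. This square state is therefore a weakly stable equilibrium.

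## 5. Discussion on the Constant

We do not claim that $0.745$ is the limit of the method. The tightest numerical step is Lemma B.1, which needs each cluster to have mass at least $10V$. This requirement comes from allowing clusters of unequal size together with vertices midway between two clusters. A stronger bound on $m$ in Proposition 1 would relax that step.

## 6. Concluding Remarks

Between connectivity $0.745$ and $3/4$, the only unsynchronized equilibria that pass the second-order test are exact square states, and these do not obstruct global synchronization. Whether $\mu_c$ equals the lower bound $11/16$ is not decided here.

## Appendix A. Proof of Proposition 1

### A.1 Preliminaries

Fix an unsynchronized weakly stable equilibrium of a network with $\mu(W)\ge\mu$. Angle brackets denote the average over all vertices, or over all $n^2$ ordered pairs, as appropriate. For a pair $(i,j)$ write
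$$\Delta=\theta_j-\theta_i,\qquad q=\cos\Delta\,(1-\cos\Delta).$$
Note that $\langle\cos k\Delta\rangle=r_k^2$. We have
$$\langle W\sin\Delta\,(g_j-g_i)\rangle=0\quad\text{for all }g\in\mathbb R^n,\tag{E}$$
$$\langle Wq\rangle\ge0,\tag{S}$$
$$\langle W(a_i+a_j)\rangle\ge2\mu\langle a\rangle\quad\text{for all }a\in[0,\infty)^n.\tag{M}$$
Here (E) follows from the equilibrium equations and symmetry. Inequality (S) is the sum of the stability inequalities for $f=\cos\theta$ and $f=\sin\theta$. Inequality (M) is the degree bound.

In this appendix we rotate so that $\rho_1=r_1$.

**Lemma A.1.** $r_1\le1/9$.

*Proof.* Let $z_i=e^{\mathrm i\theta_i}$ and $B_{ij}=1-W_{ij}$. Each row of $B$ has average at most $\beta$.

At equilibrium, $n^{-1}\sum_jW_{ij}z_j=\lambda_iz_i$ with $\lambda_i$ real. The diagonal of the Hessian is nonnegative and $W_{ii}=1$, so $\lambda_i>0$. Moreover $|r_1-\lambda_iz_i|\le\beta$.

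If $r_1>\beta$, then all phases lie in $(-\pi/2,\pi/2)$. A vertex of largest phase can then be at equilibrium only if all its neighbors share that phase. Connectedness would force synchronization. Hence $r_1\le\beta$.

Since $\langle q\rangle=r_1^2-(1+r_2^2)/2$ and $-q\le2|\cos\Delta|$, inequality (S) gives
$$\frac{1+r_2^2}2-r_1^2\le2\langle B|\cos\Delta|\rangle.$$
For each $i$, the vector $n^{-1}\sum_jB_{ij}(|\cos\Delta|,\sin\Delta)$ has length at most $\beta$. By equilibrium its second coordinate is $-r_1\sin\theta_i$. Its first coordinate is therefore at most $\beta-r_1^2\sin^2\theta_i/(2\beta)$.

Using $\langle\sin^2\theta\rangle\ge(1-r_2)/2$ and $1/(2\beta)\ge1.96$, we obtain
$$\tfrac12r_2^2+0.96\,r_1^2-1.96\,r_1^2r_2\le2\varepsilon.$$
Because $r_1\le0.255$,
$$1.96\,r_1^2r_2\le\tfrac12r_2^2+1.9208\,r_1^4\le\tfrac12r_2^2+0.125\,r_1^2.$$
Thus $r_1^2\le0.01/0.835<1/81$. ∎

### A.2 Completing the Square

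Let $T=\sin\Delta\,(\sin\theta_j-\sin\theta_i)$ and $\Psi=q/2-r_1T$. By (E) and (S), $\langle W\Psi\rangle\ge0$. Hence
$$\mu\le\langle W(1+2\Psi)\rangle\le\langle W(1+\Psi)^2\rangle\le\langle(1+\Psi)^2\rangle.\tag{A.1}$$
To evaluate the right side, use
$$(1+\tfrac q2)^2=\tfrac{23}{32}+\tfrac58\cos\Delta-\tfrac14\cos2\Delta-\tfrac18\cos3\Delta+\tfrac1{32}\cos4\Delta,$$
$$(1+\tfrac q2)\sin\Delta=\tfrac78\sin\Delta+\tfrac14\sin2\Delta-\tfrac18\sin3\Delta,$$
$$T^2=\bigl(\tfrac12-\tfrac14\cos\Delta-\tfrac12\cos2\Delta+\tfrac14\cos3\Delta\bigr)\bigl(1+\cos(\theta_i+\theta_j)\bigr).$$
The product-to-sum formulas give
$$\langle\sin k\Delta\,(\sin\theta_j-\sin\theta_i)\rangle=\operatorname{Re}(\rho_k\bar\rho_{k-1}-\rho_{k+1}\bar\rho_k),$$
$$\langle\cos k\Delta\,\cos(\theta_i+\theta_j)\rangle=\operatorname{Re}(\rho_{k+1}\bar\rho_{k-1}).$$
Consequently
$$\langle(1+\tfrac q2)T\rangle=\tfrac78r_1-\tfrac58r_1\operatorname{Re}\rho_2-\tfrac38\operatorname{Re}(\rho_3\bar\rho_2)+\tfrac18\operatorname{Re}(\rho_4\bar\rho_3),$$
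$$\begin{aligned}\langle T^2\rangle&=\tfrac12+\tfrac14r_1^2-\tfrac12r_2^2+\tfrac14r_3^2-\tfrac14\operatorname{Re}\rho_2-\tfrac12r_1\operatorname{Re}\rho_3+\tfrac14\operatorname{Re}(\rho_4\bar\rho_2)\\&\le\tfrac12+\tfrac14(r_1+r_3)^2-\tfrac14\operatorname{Re}\rho_2+\tfrac14r_2.\end{aligned}$$
Substituting in (A.1) and using $r_4\le1$ in the cross terms yields
$$\frac{1-r_4^2}{32}+Q\le\varepsilon,\tag{A.2}$$
where
$$Q=\tfrac58r_1^2+\tfrac14r_2^2+\tfrac18r_3^2-\tfrac14r_1r_3-\tfrac54r_1^2r_2-\tfrac34r_1r_2r_3-\tfrac14r_1^2(r_1+r_3)^2.$$
By Lemma A.1 and the AM–GM inequality, the four subtracted terms are at most, respectively,
$$\frac{r_1^2}4+\frac{r_3^2}{16},\qquad\frac{r_1^2}{10}+\frac{r_2^2}{20},\qquad\frac{r_2^2}{10}+\frac{r_3^2}{56},\qquad\frac{r_1^2+r_3^2}{162}.$$
Thus $Q\ge r_1^2/4+r_2^2/10+r_3^2/32$. By Cauchy–Schwarz,
$$D^2\le\bigl(\tfrac9{16}+\tfrac{10}{16}+\tfrac12\bigr)Q\le2Q.$$
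Since $1-r_4^2=4m(1-m)$, inequality (A.2) proves the proposition. ∎

## Appendix B. Proof of the First Part of Theorem 1

### B.1 The Four Clusters

Keep the equilibrium of Appendix A, but now rotate so that $\rho_4=r_4$. Then $m=\langle\sin^22\theta\rangle$.

For $k\in\mathbb Z/4$, let $I_k$ be the set of vertices with
$$\theta_i=k\pi/2+\eta_i,\qquad \eta_i\in[-\pi/4,\pi/4).$$
Put
$$s_i=\sin\eta_i,\qquad c_i=\cos\eta_i,\qquad x_i=s_i^2\in[0,\tfrac12],\qquad g_i=s_ic_i.$$
Write $\langle f\rangle_k=n^{-1}\sum_{i\in I_k}f_i$, and define
$$p_k=\langle1\rangle_k,\quad V_k=\langle x\rangle_k,\quad U_k=\langle x^2\rangle_k,\quad e_k=\langle g\rangle_k,\quad P_k=\langle1-2x\rangle_k.$$
Let $V=\sum_kV_k$. We will show that $V=0$.

**Lemma B.1.** *We have $V\le0.021$ and $|\sum_ke_k|\le V$. Moreover $P_k>10V$ for every $k$.*

*Proof.* Proposition 1 gives $m(1-m)\le0.04$. Since $m\le1/2$, it follows that $m\le0.042$. Applying the proposition again gives
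$$m\le8.4\,(\varepsilon-D^2/2).\tag{B.1}$$
As $\sin^22\theta_i=4x_i(1-x_i)\ge2x_i$, we get $V\le m/2\le0.021$.

Next, $0=\operatorname{Im}\rho_4=4\langle g(1-2x)\rangle$. Since $|g_i|\le1/2$, we have $|\langle g\rangle|=2|\langle gx\rangle|\le V$.

For the last claim, a rotation by a multiple of $\pi/2$ reduces to $k=0$. Let $h_i=\max(\cos2\theta_i,0)$. Then
$$2P_0=\langle h\rangle+\langle h\operatorname{sgn}\cos\theta\rangle,\qquad h\ge\tfrac12(\cos2\theta+\cos^22\theta).$$
We claim that
$$|h_i\operatorname{sgn}\cos\theta_i-\cos^3\theta_i|\le x_i/\sqrt2.$$
On $I_1\cup I_3$ the left side is $x_i^{3/2}$. On $I_0\cup I_2$ it is $(1-x_i)^{3/2}-(1-2x_i)$. Both are convex functions of $x_i$ that agree with $x_i/\sqrt2$ at $0$ and $1/2$, which proves the claim.

Since $\cos^3\theta=(3\cos\theta+\cos3\theta)/4$, we conclude that
$$P_0\ge\frac14-D-\frac m4-\frac V{2\sqrt2}\ge\frac14-D-0.43\,m.$$
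By (B.1),
$$P_0-10V\ge\frac14-D-5.43\,m\ge\frac14-46\varepsilon-(D-23D^2)\ge0.02-\frac1{92}>0.\qquad∎$$

### B.2 Inequalities for a Pair

Define the symmetric pair functions
$$\varphi=q+\sin\Delta\,(g_j-g_i),\qquad R=x_i+x_j,$$
and put $\alpha=1+\sqrt2$. By (E) and (S), $\langle W\varphi\rangle\ge0$.

Let $\delta=\eta_j-\eta_i$ and $\sigma=\eta_i+\eta_j$. The numbers $u=\cos\delta$ and $v=\cos\sigma$ lie in $[0,1]$. We use the identities
$$g_j-g_i=v\sin\delta,\qquad R=1-uv,\qquad x_j-x_i=\sin\delta\sin\sigma,$$
$$4x_ix_j=(v-u)^2,\qquad u^2+v^2-1=(1-2x_i)(1-2x_j)\ge0,$$
$$\sin^2\delta=R-2x_ix_j-2g_ig_j.\tag{B.2}$$

**Lemma B.2.** *Let $i\in I_k$.*

*(a) If $j\in I_k$, then*
$$0\le\varphi\le\tfrac32R-\tfrac12(x_i^2+x_j^2)-2x_ix_j-3g_ig_j.$$

*(b) If $j\in I_{k+1}$, then*
$$\varphi=-\sin^2\delta-R\sin\delta\ge-\alpha R.$$

*(c) If $j\in I_{k+2}$, then*
$$\varphi+\alpha R+\tfrac45(1-R)\le\tfrac12(x_i^2+x_j^2)+7x_ix_j.$$

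*Proof.* (a) Here $\varphi=u(1-u)+v\sin^2\delta\ge0$. Since $u(1-u)\le\frac12\sin^2\delta$ and $v\le1-\frac12\sin^2\sigma$,
$$\varphi\le\tfrac32\sin^2\delta-\tfrac12(x_i-x_j)^2.$$
Now apply (B.2).

(b) Here $\cos\Delta=-\sin\delta$ and $\sin\Delta=u$, which gives the formula. Since $R\ge1-u$, we have $\sin^2\delta\le(1+u)R$. Hence
$$-\varphi\le(1+\cos\delta+|\sin\delta|)R\le\alpha R.$$

(c) Put $y=1-u-u^2$. Here
$$\varphi=-u-u^2-(1-u^2)v=R-2+(1-v)y.$$
Suppose $y>0$. Then $u<5/8$, so $v\ge\sqrt{1-u^2}>3/4$. Also
$$v-u=v(1-v)+(v^2-u)\ge v(1-v)+y\ge2\sqrt{v(1-v)y}.$$
Squaring gives $(1-v)y\le\frac43x_ix_j$. This bound is trivial when $y\le0$. The left side of (c) is therefore at most
$$-1.2+2.65R+\tfrac43x_ix_j=\tfrac12\bigl(R-\tfrac14\bigr)+1.075\,(2R-1)+\tfrac43x_ix_j.$$
We have $R-\frac14\le R^2$. We also have $2R-1\le4x_ix_j$, because $(1-2x_i)(1-2x_j)\ge0$. The resulting coefficient of $x_ix_j$ is $1+4.3+\frac43<7$. ∎

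### B.3 Weighting the Degree Constraints

Define
$$b_k=\beta-p_{k+2},\qquad b_k^\pm=\max(\pm b_k,0),\qquad t=\sum_kb_k^-.$$
Then $\sum_kb_k=4\varepsilon$ and $\sum_kb_k^+=4\varepsilon+t$. For $i\in I_k$ choose the nonnegative weight
$$a_i=\alpha x_i+\tfrac25(1-2x_i)\,\mathbf 1\{b_k<0\}.$$
By $\langle W\varphi\rangle\ge0$ and (M),
$$0\le\langle W(\varphi+a_i+a_j)\rangle-2\mu\langle a\rangle.$$

On pairs in equal or adjacent clusters, $\varphi+a_i+a_j\ge0$ by Lemma B.2(a) and (b), so we may replace $W_{ij}$ by $1$. On pairs in opposite clusters, $W_{ij}(\varphi+a_i+a_j)$ is at most the nonnegative right side of Lemma B.2(c).

Let $\Phi_0$ and $\Phi_1$ be the contributions to $\langle\varphi\rangle$ from pairs in equal and in adjacent clusters. Since $1-p_{k+2}-\mu=b_k$, we obtain
$$0\le\Phi_0+\Phi_1+\sum_k\Bigl(2\alpha b_kV_k-\tfrac45b_k^-P_k+p_{k+2}U_k+7V_kV_{k+2}\Bigr).\tag{B.3}$$

**Equal clusters.** Lemma B.2(a) gives
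$$\Phi_0\le\sum_k\bigl(3p_kV_k-p_kU_k-2V_k^2-3e_k^2\bigr).$$

**Adjacent clusters.** By symmetry, $\Phi_1$ is twice the contribution of $\bigcup_kI_k\times I_{k+1}$. By (B.2), the term $-\sin^2\delta$ contributes
$$\sum_k\bigl(-2(p_{k-1}+p_{k+1})V_k+4V_kV_{k+1}+4e_ke_{k+1}\bigr).$$
Since $R\sin\delta=s_j^3c_i-s_i^3c_j+x_ic_is_j-x_jc_js_i$, the term $-R\sin\delta$ contributes
$$-2\sum_k\Bigl(\langle s^3\rangle_k\bigl(\langle c\rangle_{k-1}-\langle c\rangle_{k+1}\bigr)+\langle s\rangle_k\bigl(\langle xc\rangle_{k-1}-\langle xc\rangle_{k+1}\bigr)\Bigr).\tag{B.4}$$
Put $N_k=V_{k-1}+V_{k+1}$. From $|s_i|\le1/\sqrt2$ and $0\le1-c_i\le0.6x_i$ we get
$$|\langle s^3\rangle_k|\le\frac{V_k}{\sqrt2},\qquad|\langle c\rangle_{k-1}-\langle c\rangle_{k+1}|\le|p_{k-1}-p_{k+1}|+0.6N_k,$$
$$|\langle s\rangle_k|\le|e_k|+\frac{0.6V_k}{\sqrt2},\qquad|\langle xc\rangle_{k-1}-\langle xc\rangle_{k+1}|\le N_k.$$
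So (B.4) is at most
$$\sum_k\bigl(\sqrt2\,|p_{k-1}-p_{k+1}|V_k+1.7V_kN_k+2|e_k|N_k\bigr).$$

Insert these bounds in (B.3), and use $0\le U_k\le V_k/2$ and $P_k\ge10V$. The result is
$$0\le\sum_kL_kV_k-8tV+Z,\tag{B.5}$$
where
$$L_k=3p_k-2(p_{k-1}+p_{k+1})+2\alpha b_k+\sqrt2\,|p_{k-1}-p_{k+1}|+\tfrac12(p_{k+2}-p_k)^+,$$
$$Z=\sum_k\bigl(-2V_k^2+7V_kV_{k+2}-3e_k^2+2|e_k|N_k+4V_kV_{k+1}+1.7V_kN_k+4e_ke_{k+1}\bigr).$$

**Linear terms.** Substituting $p_k=\beta-b_{k+2}$ and $\sum_kb_k=4\varepsilon$ gives
$$L_k=-\beta+8\varepsilon+2\sqrt2\,b_k-5b_{k+2}+\sqrt2\,|b_{k-1}-b_{k+1}|+\tfrac12(b_{k+2}-b_k)^+.$$
Split each $b_l$ into its positive and negative parts. Each positive part enters with coefficient at most $2\sqrt2$, and each negative part with coefficient at most $5$. Hence
$$L_k\le-\beta+8\varepsilon+2\sqrt2\,(4\varepsilon+t)+5t\le-0.15+8t.$$

**Quadratic terms.** Put $V_{\rm e}=V_0+V_2$ and $V_{\rm o}=V_1+V_3$. Then
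$$\sum_k(-2V_k^2+7V_kV_{k+2})\le\tfrac52(V_{\rm e}^2+V_{\rm o}^2),$$
$$\sum_k(-3e_k^2+2|e_k|N_k)\le\tfrac13\sum_kN_k^2=\tfrac23(V_{\rm e}^2+V_{\rm o}^2),$$
$$\sum_k(4V_kV_{k+1}+1.7V_kN_k)=7.4\,V_{\rm e}V_{\rm o}.$$
These three sums total at most $3.7V^2$. By Lemma B.1,
$$4\sum_ke_ke_{k+1}=4(e_0+e_2)(e_1+e_3)\le\Bigl(\sum_ke_k\Bigr)^2\le V^2.$$
Thus $Z\le4.7V^2$.

The terms in $t$ cancel in (B.5), leaving $0\le V(-0.15+4.7V)$. Since $V\le0.021$, the second factor is negative. Hence $V=0$, and every phase is a multiple of $\pi/2$. Lemma B.1 gives $p_k=P_k>0$ for all $k$, so the state is square. ∎

## Appendix C. Proof of the Second Part of Theorem 1

### C.1 Local Minima

Let $\theta^*$ be a weakly stable square equilibrium with clusters $I_k$. Then $q=-2$ on opposite clusters and $q=0$ on all other pairs. By (S), no edge joins opposite clusters. All four clusters are nonempty, so each has at most $\beta n$ vertices.

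Each vertex therefore has weight at least $(\mu-2\beta)n=0.235n$ inside its own cluster, counting its loop. This exceeds half the size of the cluster, so each cluster is connected.

The Hessian $H$ at $\theta^*$ is the Laplacian of the edges inside clusters. Its kernel thus consists exactly of the vectors that are constant on each cluster.

Sum the equilibrium equations over $I_k$. This shows that the total weight between $I_k$ and $I_{k+1}$ is a number $M$ independent of $k$. Connectedness gives $M>0$.

Shift cluster $k$ by $\xi_k$ and put $d_k=\xi_{k+1}-\xi_k$. As $\sum_kd_k=0$, the energy changes by
$$M\sum_k\sin d_k=K+O(|d|^5),\qquad K=\frac M2(d_0+d_1)(d_1+d_2)(d_0+d_2).\tag{C.1}$$
The cubic $K$ takes negative values, so $\theta^*$ is not a local minimum. Local minima are weakly stable, and so by the first part they are all synchronized.

### C.2 Basins of Attraction

We use four standard facts.

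* **(F1)** Every trajectory of a real-analytic gradient flow on a torus converges to an equilibrium (Łojasiewicz 1984).
* **(F2)** For a $C^2$ vector field, the points that converge to some equilibrium having an eigenvalue of positive real part form a null set. This follows from the center-stable manifold theorem and a countable covering (Shub 1987; Lee et al. 2019).
* **(F3)** Suppose that all eigenvalues at an equilibrium of a smooth vector field are zero or have negative real part. Then locally there are a $C^5$ center manifold and a $C^1$ submersion onto it that commutes with the flow, namely the projection along stable fibers (Fenichel 1977; Chow, Lin and Lu 1991).
* **(F4)** The limit set of a precompact trajectory is internally chain transitive. For a gradient flow with finitely many critical points on a compact manifold, such a set is a single critical point (Benaïm 1999).

By (F1), (F2) and the first part of the theorem, it remains to show that weakly stable square equilibria attract a null set. There are finitely many of them up to rotation, so fix one, $\theta^*$.

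The flow commutes with rotations and locally preserves $\sum_i\theta_i$. We may therefore work on the hyperplane through $\theta^*$ where this sum is constant. There the kernel of $H$ is three-dimensional, with orthonormal coordinates $y\in\mathbb R^3$. By (C.1), $K=\ell_1\ell_2\ell_3$ for three independent linear forms in $y$.

The center manifold is a graph over this kernel, of height $O(|y|^2)$. Orthogonal projection onto the kernel annihilates the range of $H$. The reduced equation is therefore
$$\dot y=-\nabla K(y)+O(|y|^3).$$
By (F3), it suffices to prove that the local basin of $y=0$ for this equation is null. Indeed, preimages of null sets under $C^1$ submersions are null, and the full basin is a countable union of backward images of the local basin.

Write $y=r\omega$ with $\omega\in S^2$, and change time by $d\tau=r\,dt$. The equation extends to a $C^2$ system across $r=0$:
$$\frac{dr}{d\tau}=r\bigl(-3K(\omega)+O(r)\bigr),\qquad\frac{d\omega}{d\tau}=-\nabla_{S^2}K(\omega)+O(r).\tag{C.2}$$

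The function $K$ has finitely many critical points on $S^2$. Where $K=0$, a critical point has $\nabla K=0$, so two of the $\ell_i$ vanish. This gives six points. On each of the eight open cones where $K\ne0$, a spherical critical point is a critical point of $\log|K(y)|-\frac32|y|^2$. This function has negative definite Hessian. Each cone thus contains at most one spherical critical point, and it is a nondegenerate maximum of $|K|$ on the sphere.

At a critical point $\omega$, the linearization of (C.2) at $(0,\omega)$ is block triangular. Its eigenvalues are $-3K(\omega)$ and those of $-\operatorname{Hess}_{S^2}K(\omega)$. One of them is always positive:

* If $K(\omega)<0$, then $-3K(\omega)>0$.
* If $K(\omega)>0$, then $\omega$ is a nondegenerate maximum of $K$ on the sphere.
* If $K(\omega)=0$, say $\ell_1(\omega)=\ell_2(\omega)=0$, then the spherical Hessian is the indefinite form $2\ell_3(\omega)\ell_1\ell_2$.

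Finally, consider a nonzero trajectory with $y\to0$. Since $d\log r/d\tau$ is bounded, $\tau\to\infty$. Its limit set in (C.2) lies in $\{r=0\}$, where the system is a gradient flow. By (F4) the trajectory converges to one of the equilibria just listed. By (F2) such trajectories form a null set. This completes the proof of Theorem 1. ∎
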